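\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\law}{law}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title{Sharp heat kernel and volume growth bounds\\ on distributional limits of sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,\rho)$ be a bounded-degree distributional limit of finite graphs that are sphere-packed in $\R^d$, or uniformly quasi-packed in an Ahlfors $d$-regular space, where $d\ge2$. Lee proved that the return probabilities on $G$ are almost surely at least $t^{-d/2-o(1)}$. We identify the optimal correction: for nondecreasing $h$, almost surely $t^{d/2}h(t)p_{2t}(\rho,\rho)\to\infty$, provided that $\int^\infty dt/(t\,h(\log h)^{d/2})$ converges. For integers $d\ge3$ this condition is necessary, even for sphere packings. In the plane it is necessary for quasi-packings, while circle packings obey a different exact test, with $(\log h)^2$.

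We also find the optimal volume growth of uniformizing metrics, and the optimal bound on the spectral dimension under each moment condition on the degree. Finally, we remove the logarithm from Lee's Weyl bound, answering a question of his.
\end{abstract}

\tableofcontents

\section{Introduction}

Benjamini and Schramm \cite{BS01} used circle packings to show that bounded-degree limits of finite planar graphs are recurrent. In higher dimensions one considers graphs that are {\em sphere-packed in $\R^d$}, that is, tangency graphs of balls with disjoint interiors. Benjamini and Curien \cite{BC11} studied the potential theory of their limits, and Lee \cite{Lee18} obtained control of the random walk. By constructing weighted metrics of nearly $d$-dimensional volume growth, he proved that the spectral dimension of such a limit is at most $d$.

This leaves open how far the return probabilities can fall below those of $\Z^d$. We answer that question exactly, in Lee's general setting, which we now recall.

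\head{Quasi-packings and return probabilities}
A metric measure space $(X,\dist,\mu)$ is {\em Ahlfors $d$-regular} if $\mu(B(x,r))\asymp r^d$ for $r\le\diam X$. A {\em $\tau$-quasi-ball} is a Borel set lying between $B(x,r)$ and $B(x,\tau r)$ for some $x$ and $r>0$. A graph is {\em $(\tau,M)$-quasi-packed} in $X$ if its vertices can be assigned $\tau$-quasi-balls $S_v$ so that:
\begin{enumerate}
\item[(Q1)] $\dist(S_u,S_v)\le\tau\min\{\diam S_u,\diam S_v\}$ for every edge $\{u,v\}$;
\item[(Q2)] every ball of radius $r\ge0$ meets at most $M$ of the sets $S_v$ with $\diam S_v\ge\tau r$.
\end{enumerate}
Sphere packings in $\R^d$ qualify, with $\tau,M$ depending only on $d$ \cite[\S2.1]{Lee18}. By Koebe's theorem, this covers finite planar graphs with $d=2$.

Let $G_n$ be finite, possibly random, graphs with uniformly chosen roots. Their {\em distributional limit} is $(G,\rho)$ if the law of the rooted ball of each radius converges to that in $(G,\rho)$. We call $(G,\rho)$ a {\em $d$-limit} if the $G_n$ are $(\tau,M)$-quasi-packed in one Ahlfors $d$-regular space, with $\tau,M$ fixed. It has {\em bounded degrees} if $\deg\rho\le\Delta$ almost surely, for a constant $\Delta$.

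Write $p_t$ for the transition probabilities of simple random walk. A {\em gauge} is a nondecreasing function $h:[1,\infty)\to[3,\infty)$, and
\[
I_\theta(h):=\int_1^\infty\frac{dt}{t\,h(t)\,(\log h(t))^{\theta}}\,.
\]
Lee's theorem \cite[Thm.~1.1]{Lee18} gives $p_{2t}(\rho,\rho)\ge t^{-d/2-o(1)}$ almost surely on bounded-degree $d$-limits, $d\ge2$. Our main result is its sharp form.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $h$ be a gauge.
\begin{enumerate}
\item[(a)] If $I_{d/2}(h)<\infty$, then every bounded-degree $d$-limit almost surely satisfies
\begin{equation}\label{eq:good}
\lim_{t\to\infty}t^{d/2}h(t)\,p_{2t}(\rho,\rho)=\infty\,.
\end{equation}
\item[(b)] If $I_{d/2}(h)=\infty$ and $d$ is an integer, then some bounded-degree $d$-limit almost surely satisfies
\begin{equation}\label{eq:bad}
\liminf_{t\to\infty}t^{d/2}h(t)\,p_{2t}(\rho,\rho)=0\,.
\end{equation}
Its approximating graphs are quasi-packed in $\R^d$, and sphere-packed when $d\ge3$.
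\end{enumerate}
\end{theorem}

The restriction $d\ge3$ in the last sentence cannot be dropped, because planar graphs obey a different test.

\begin{theorem}\label{thm:planar}
Let $d=2$. If $I_2(h)<\infty$, then \eqref{eq:good} holds almost surely for every bounded-degree distributional limit of finite planar graphs. If $I_2(h)=\infty$, then \eqref{eq:bad} holds almost surely for some bounded-degree distributional limit of finite trees.
\end{theorem}

For $h(t)\asymp\log t\,(\log\log t)^c$, the integral $I_\theta(h)$ converges exactly when $c>1-\theta$. Thus bounded-degree limits of sphere packings in any dimension $d\ge2$ satisfy $t^{d/2}(\log t)p_{2t}(\rho,\rho)\to\infty$, and no smaller power of $\log t$ will do. In particular, the bound $p_{2t}(\rho,\rho)\ge ct^{-d/2}$ can fail even with a random constant $c>0$. Our positive results allow real $d$, but we construct examples only in integer dimensions.

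\subsection{The lower tail and unbounded degrees}

At a fixed time, no logarithmic correction is needed.

\begin{theorem}\label{thm:tail}
For every bounded-degree $d$-limit with $d\ge2$ there is a constant $C$ such that, for all integers $t\ge1$ and all numbers $h\ge3$,
\[
\Pr\left[p_{2t}(\rho,\rho)\le\frac{1}{h\,t^{d/2}}\right]\le\frac{C}{h(\log h)^{d/2}}\,.
\]
In particular, $\E[1/p_{2t}(\rho,\rho)]=O(t^{d/2})$ when $d>2$.
\end{theorem}

For comparison, \cite[Thm.~1.6]{Lee18} bounds this probability by $1/\log t$ when $h$ is a large power of $\log t$. For planar limits, the bound $O(h^{-1/17})$ is in \cite{Lee21}, and a recent argument of Benjamini \cite{Ben26} gives $O(1/h)$ for the continuous-time walk.

The {\em upper spectral dimension} of $G$ is $\limsup_{t\to\infty}-2\log p_{2t}(\rho,\rho)/\log t$. Lee bounds it by $d$ when all moments of $\deg\rho$ are finite. For $d>2$ the moment of order $d/(d-2)$ suffices, and no lower one does.

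\begin{theorem}\label{thm:moments}
Let $d\ge1$, $1<\alpha<\infty$ and $D=\max\{d,2\alpha/(\alpha-1)\}$. If $(G,\rho)$ is a $d$-limit with $\E[(\deg\rho)^\alpha]<\infty$, then
\[
\Pr\left[p_{2t}(\rho,\rho)\le1/(h\,t^{D/2})\right]\le Ch^{-(1-1/\alpha)}\qquad(t\ge1,\ h\ge3),
\]
and the upper spectral dimension is almost surely at most $D$. For every $\alpha$ and every integer $d\ge2$, the value $D$ is attained by such a limit of graphs sphere-packed in $\R^d$.
\end{theorem}

\subsection{Conformal growth}

A {\em conformal metric} on $(G,\rho)$ is a random weight $\omega:V(G)\to[0,\infty)$ such that $(G,\omega,\rho)$ is unimodular, meaning that it satisfies the Mass-Transport Principle \cite{AL07}. An edge $\{u,v\}$ gets length $(\omega(u)+\omega(v))/2$, and $B_\omega$ denotes closed balls in the resulting path metric $\dist_\omega$. For $d\ge2$, \cite[Thm.~1.4]{Lee18} provides $\omega$ with $\E[\omega(\rho)^d]=1$ and $|B_\omega(\rho,R)|=O(R^d(\log R)^2)$.

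\begin{theorem}\label{thm:growth}
Let $d\ge1$ and let $h$ be a gauge.
\begin{enumerate}
\item[(a)] If $I_0(h)<\infty$, then every $d$-limit has a conformal metric with $\E[\omega(\rho)^d]=1$ such that, for a constant $C$, almost surely $|B_\omega(\rho,R)|\le CR^dh(R)$ for all $R\ge1$.
\item[(b)] If $I_0(h)=\infty$ and $d\ge2$ is an integer, there is a bounded-degree $d$-limit on which every conformal metric with $\E[\omega(\rho)]<\infty$ almost surely satisfies
\[
\limsup_{R\to\infty}\frac{|B_\omega(\rho,R)|}{R^dh(R)}=\infty\,.
\]
For $d\ge3$, it is a limit of graphs sphere-packed in $\R^d$.
\end{enumerate}
\end{theorem}

When $d\ge2$, part (a) also follows from Lee's gauged growth theorem \cite[Thm.~1.8]{Lee18} by summing over scales. The new assertions are the range $d<2$, where he obtains the exponent $2$, and part (b). The need for some logarithmic factor was known for $d=2$ under the $L^2$ normalization \cite{Lee21}.

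\subsection{The Laplacian spectrum}

Let $G$ be a connected graph on $n$ vertices with degrees $\Delta_1\ge\dots\ge\Delta_n$. Let $0=\lambda_0\le\dots\le\lambda_{n-1}$ be the eigenvalues of $I-P$, where $P$ is the random walk operator.

\begin{theorem}\label{thm:weyl}
If $G$ is $(\tau,M)$-quasi-packed in an Ahlfors $d$-regular space $X$ with $d\ge2$, then for $1\le k<n$,
\[
\lambda_k\le C\left[\frac1n\sum_{i\le k}\Delta_i+\Big(\frac kn\Big)^{2/d}\Big(\frac1n\sum_{i>k}\Delta_i^{d/(d-2)}\Big)^{1-2/d}\right]
\le2C\,\frac{\Delta_1+\dots+\Delta_k}{k}\Big(\frac kn\Big)^{2/d},
\]
where $C=C(X,\tau,M)$. For $d=2$, the last factor in the brackets is read as $\Delta_{k+1}$.
\end{theorem}

Lee proved the second bound with an extra factor $(\log(n/k))^2$ and asked whether the logarithm can be removed \cite[Rem.~1.11]{Lee18}. Bounds without it were known for $\lambda_1$ of sphere packings \cite{ST07}, and for all $k$ for planar graphs and graphs on surfaces \cite{KLPT11,AC18,Lee21}.

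\subsection{Preliminaries}

Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $X,\tau,M$, and on $\Delta$ or $\alpha$ when these occur in the hypotheses. On a finite connected graph $G=(V,E)$, put $\pi(v)=\deg v$. The inner product and the norms $\|\cdot\|_q$ are taken with respect to $\pi$. Let
\[
\cE_q(f)=\sum_{\{u,v\}\in E}|f(u)-f(v)|^q,\qquad \cE(f)=\cE_2(f)=\langle f,(I-P)f\rangle .
\]
For a measure $\xi$, the dual norm $\|\xi\|_*=(\sum_v\xi(v)^2/\deg v)^{1/2}$ does not increase under $\xi\mapsto\xi P$. Hence
\[
\kappa_t(x):=p_{2t}(x,x)/\deg x=\|p_t(x,\cdot)\|_*^2
\]
is nonincreasing in $t$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|P^tf(x)|\le\kappa_t(x)^{1/2}\|f\|_2,\qquad \kappa_t(x)\ge1/\pi(V).
\end{equation}

We prove tail bounds by counting vertices in finite connected graphs. To pass to a limit, delete all edges at vertices of degree greater than $K$, in $G_n$ and in $G$, and put $p_{2t}=1$ at isolated vertices. This preserves quasi-packing, planarity and convergence. Sum the bound over components and let $n\to\infty$, using that $p_{2t}(\rho,\rho)$ is determined by a finite ball. Then take $K=\Delta$, or let $K\to\infty$.

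\section{Discrete conformal metrics on quasi-packed graphs}

Let $G=(V,E)$ be a finite graph quasi-packed in an Ahlfors $d$-regular space. Identify the vertices with distinct points $v\in S_v$. Call $\omega:V\to[0,1]$ a {\em gradient bound} for $f$ if $|f(u)-f(v)|\le\max\{\omega(u),\omega(v)\}$ on every edge. All our positive results rest on the following covering theorem.

\begin{theorem}\label{thm:cover}
Let $\nu$ be a finite measure on $V$ and let $m>0$. There is a family $\cF$ of $O(1+\nu(V)/m)$ functions $f:V\to[0,1]$, with gradient bounds $\omega_f$, such that:
\begin{enumerate}
\item[(1)] every vertex lies in $\{f=1\}$ for some $f\in\cF$;
\item[(2)] for each $f$, either $\nu(\supp f)\le m$, or $f=\omega_f$ is the indicator of one vertex;
\item[(3)] $\cF$ is a union of $O(1)$ subfamilies, each with pairwise disjoint supports;
\item[(4)] $\sum_v\omega_f(v)^d\lesssim1$ for each $f$, and $\omega:=\max_f\omega_f$ satisfies $\sum_v\omega(v)^d\lesssim\nu(V)/m$.
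\end{enumerate}
\end{theorem}

By (3), each edge meets $O(1)$ supports, so for every $q\ge1$,
\begin{equation}\label{eq:energy}
\sum_{f\in\cF}\cE_q(f)\lesssim\sum_v\deg(v)\,\omega(v)^q.
\end{equation}
Given $B\subseteq V$, we write $\{B_f\}_{f\in\cF}$ for a partition of $B$ with $f=1$ on $B_f$.

The functions are cutoffs of balls and annuli, as in Korevaar \cite{Kor93} and Grigor'yan, Netrusov and Yau \cite{GNY04}. Those works use disjoint annuli that carry a fraction of the mass, whereas we cover every point. The count of scales below is in the spirit of \cite[Lem.~2.3]{BS01} and of net-trees \cite{HM06}.

\subsection{Cutoff functions}

\begin{lemma}\label{lem:cutoff}
The function $\chi_{z,r}(v)=\min\{1,(2-\dist(z,v)/r)_+\}$ has a gradient bound $g$ with $\sum_vg(v)^d\lesssim1$.
\end{lemma}

\begin{proof}
Write $D_v=\diam S_v$. Let $g(v)=\min\{1,(2+\tau)D_v/r\}$ if $\dist(z,S_v)\le(3+\tau)r$, and $g(v)=0$ otherwise. If $\chi_{z,r}$ differs at the ends of an edge $\{u,v\}$, we may assume $\dist(z,u)<2r$. If $D_u\ge r$, then $g(u)=1$. Otherwise (Q1) gives $\dist(z,S_v)\le(3+\tau)r$ and $\dist(u,v)\le(2+\tau)\max\{D_u,D_v\}$. So $g$ is a gradient bound.

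Ahlfors regular spaces are doubling, so $O(1)$ balls of radius $r/\tau$ cover $B(z,(4+\tau)r)$. By (Q2), only $O(1)$ vertices of $\supp g$ have $D_v\ge r$. The sets $S_v$ of the others lie in $B(z,(5+\tau)r)$, cover no point more than $M$ times, and satisfy $\mu(S_v)\gtrsim D_v^d$. Their total contribution is therefore $O(1)$.
\end{proof}

\subsection{Covering by annuli}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If $\nu(V)\le m$, take $f\equiv1$ and $\omega_f\equiv0$. Assume $\nu(V)>m$. It suffices to obtain $\nu(\supp f)\lesssim m$ in (2), since we may then replace $m$ by a small multiple.

Let $r(v)=\min\{r\ge0:\nu(B(v,r))\ge m\}$. Go through the vertices in increasing order of $r(v)$, and put $v$ in a set $Z$ if $B(v,r(v))$ misses the balls already chosen. Then $|Z|\le\nu(V)/m$ and $\dist(v,Z)\le2r(v)$. Consequently,
\begin{equation}\label{eq:light}
\nu\big(B(v,\dist(v,Z)/3)\big)<m\qquad(v\in V\setminus Z).
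\end{equation}

Choose nested sets $Z_j\supseteq Z_{j+1}$, $j\in\Z$, where $Z_j$ is a maximal subset of $Z$ with pairwise distances at least $2^j$. For $z\in Z_j$, define the {\em shell} and the {\em core}
\begin{align*}
W_{z,j}&=\{v\in V:4\cdot2^j\le\dist(z,v)\le34\cdot2^j,\ \dist(v,Z)\ge2^j\},\\
W'_{z,j}&=\{v\in V:\dist(z,v)\le17\cdot2^j,\ \dist(v,Z)\ge8\cdot2^j\}.
\end{align*}
The cores cover $V\setminus Z$: given $v$, take $j$ with $8\cdot2^j\le\dist(v,Z)<16\cdot2^j$. We restrict $j$ to a finite interval that suffices for this. By \eqref{eq:light} and doubling, $\nu(W_{z,j})\lesssim m$. Moreover,
\begin{equation}\label{eq:meet}
W_{z,j}\cap W_{z',j'}\ne\emptyset\implies|j-j'|\le5\ \text{ and }\ \dist(z,z')\le2^{j'+11}.
\end{equation}
So each shell meets $O(1)$ others, and $\sum\nu(W_{z,j})\lesssim\nu(V)$.

Call $(z,j)$ {\em crowded} if another $z'\in Z_j$ lies within distance $2^{j+11}$ of $z$. In that case one of $z,z'$ is in $Z_j\setminus Z_{j+12}$, and we charge the pair to it. A point is charged at no more than $12$ scales, and $O(1)$ times at each. Hence there are $O(|Z|)$ crowded pairs. If $(z,j)$ is not crowded, the condition $\dist(v,Z)\ge2^j$ in the definition of $W_{z,j}$ is automatic. Indeed, its failure would put a point of $Z_j$ at distance between $2\cdot2^j$ and $36\cdot2^j$ from $z$.

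The family $\cF$ has three kinds of members.
\begin{itemize}
\item The indicator of each $z\in Z$.
\item For each crowded $(z,j)$, cover $W'_{z,j}$ by $O(1)$ balls $B(y,2^j)$ centered in it, and take the functions $\chi_{y,2^j}$. They are supported in $W_{z,j}$.
\item For each $z$, split the scales $j$ at which $(z,j)$ is not crowded into maximal runs of consecutive integers. There are $O(|Z|)$ runs in all. Cut each run into intervals $[a,b]$ with $\sum_{j=a}^b\nu(W_{z,j})\lesssim m$, so that this sum is at least $m$ for all but the last interval. For each interval take $\chi_{z,17\cdot2^b}-\chi_{z,4\cdot2^a}$. It equals $1$ on the cores of the interval and is supported in the union of its shells.
\end{itemize}
This gives $|\cF|\lesssim\nu(V)/m$, (1) and (2). Lemma \ref{lem:cutoff} gives (4), with $\min\{1,2g+2g'\}$ as the gradient bound for a difference of two cutoffs.

Finally, if $a+5\le j\le b-5$, then by \eqref{eq:meet} the shell $W_{z,j}$ meets only shells of its own interval. Thus every support meets $O(1)$ others, and a greedy coloring gives (3).
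\end{proof}

\subsection{The growth bound and the Weyl bound}

\begin{proof}[Proof of Theorem \ref{thm:growth}(a)]
On a finite graph, apply Theorem \ref{thm:cover} with counting measure and $m_j=2^{jd}h(2^{j/2})$, $j\ge0$. Call the resulting weights $\omega_j$, and let $\omega=\sup_j2^j\omega_j$. Then
\[
\frac1{|V|}\sum_v\omega(v)^d\lesssim\sum_{j\ge0}\frac1{h(2^{j/2})}<\infty .
\]
Every $f$ in the $j$th family satisfies $\dist_\omega(x,y)\ge2^{j-1}|f(x)-f(y)|$. So each open ball of radius $2^{j-1}$ lies in one support, and has at most $m_j$ vertices.

The moment bound makes the weighted graphs $G_n$ tight \cite[Lem.~1.14]{Lee18}. A subsequential limit is unimodular, and it inherits both bounds by lower semicontinuity. Replace $\omega$ by $\omega+1$ and normalize. This shrinks distances by at most a constant factor, so for large $R$ the ball of radius $R$ has at most $m_j\lesssim R^dh(R)$ vertices, for some $j$ with $2^j\asymp R$.
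\end{proof}

The next argument, like the start of Lemma \ref{lem:escape}, tests a kernel against cutoffs of small support. This is how Benjamini \cite{Ben26} proceeds in dimension two.

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
As $\lambda_k\le2$, assume $k\le n/8$. The corresponding eigenvalue $\lambda_k'$ of the combinatorial Laplacian is at least $\lambda_k$. Work in $\ell^2(V)$, and let $\Pi$ project onto the eigenvectors for $\lambda'_0,\dots,\lambda'_{k-1}$. The set $B=\{x:\Pi(x,x)\le2k/n\}$ has at least $n/2$ elements.

Apply Theorem \ref{thm:cover} with counting measure and $m=n/(8k)$. On $B_f$ we have $|\Pi f|\le(2km/n)^{1/2}=1/2$, so
\[
|B_f|/4\le\|f-\Pi f\|_{\ell^2}^2\le\cE(f)/\lambda'_k.
\]
By \eqref{eq:energy}, $n\lambda_k\lesssim\sum_v\deg(v)\omega(v)^2$. Use $\omega\le1$ on the $k$ vertices of largest degree. On the rest, use H\"older's inequality and $\sum_v\omega(v)^d\lesssim k$.
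\end{proof}

\section{Lower bounds on the heat kernel}

\subsection{$d$-dimensional graphs}

The following known estimate comes from the forward--backward martingale decomposition \cite{LZ88,NPSS06}.

\begin{lemma}\label{lem:type}
For $q\ge2$ and $s\ge1$, we have $\|f-P^sf\|_q\le C_q\sqrt s\,\cE_q(f)^{1/q}$.
\end{lemma}

\begin{proof}
Let $(X_i)$ be the stationary walk and $D_i^\pm=f(X_{i\pm1})-Pf(X_i)$. The $D_i^+$ are martingale differences, and so are the $D_i^-$ in reversed time. Each has $L^q$ norm at most $2\|f(X_1)-f(X_0)\|_{L^q}$. Sum the identity $f(X_{i+1})-f(X_{i-1})=D_i^+-D_i^-$ over odd $i<s$, adding one step if $s$ is odd. The inequalities of Burkholder and Minkowski give $\|f(X_s)-f(X_0)\|_{L^q}\le C_q\sqrt s\,\|f(X_1)-f(X_0)\|_{L^q}$. Now condition on $X_0$.
\end{proof}

The next lemma limits the number of vertices with small return probability under a single cutoff. It is the source of the factor $(\log h)^{d/2}$.

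\begin{lemma}\label{lem:escape}
Let $q\ge2$, and let $f:V\to[0,1]$ satisfy $\pi(\supp f)\le m/4$. If $f=1$ and $\kappa_t\le1/m$ on a nonempty set $A$, then
\[
\pi(A)\le C_q\left(1+\frac{t}{\log(m/\pi(A))}\right)^{q/2}\cE_q(f).
\]
\end{lemma}

\begin{proof}
Put $a=\pi(A)$ and $\lambda=t^{-1}\log(m/a)>0$. By \eqref{eq:cs}, $P^tf\le1/2$ on $A$. By the triangle inequality,
\[
\|P^t\1_A\|_2^2\le\Big(\sum_{x\in A}\pi(x)\kappa_t(x)^{1/2}\Big)^2\le\frac{a^2}m=ae^{-\lambda t}.
\]
The spectral theorem and Jensen's inequality extend this to $\|P^s\1_A\|_2^2\le ae^{-\lambda s}$ for $0\le s\le t$. Interpolating with $\|P^s\1_A\|_1=a$ gives
\[
\|P^s\1_A\|_{q/(q-1)}\le a^{1-1/q}e^{-\lambda s/q}.
\]
Let $b=\lceil1/\lambda\rceil$, and split $[0,t]$ into consecutive blocks of lengths $b_i\le b$, all but the last of length $b$. By H\"older's inequality and Lemma \ref{lem:type},
\[
\frac a2\le\langle\1_A,f-P^tf\rangle=\sum_{i}\langle P^{ib}\1_A,f-P^{b_i}f\rangle\le C_q\,a^{1-1/q}\sqrt b\,\cE_q(f)^{1/q}\sum_{i\ge0}e^{-i/q}.\qedhere
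\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Consider an $n$-vertex graph with degrees at most $\Delta$. Put $m=ht^{d/2}$ and $A=\{x:p_{2t}(x,x)\le1/m\}$. We may assume that $h$ is large and $A\ne\emptyset$. Then $m\le\pi(V)$ by \eqref{eq:cs}, and $\log h\lesssim t$ because $p_{2t}(x,x)\ge\Delta^{-t}$.

Theorem \ref{thm:cover}, applied with $\pi$ and $m/4\ge\Delta$, gives $O(n/m)$ functions, each with $\cE_d(f)\lesssim1$. Lemma \ref{lem:escape} with $q=d$ first shows that $\pi(A_f)\lesssim t^{d/2}$. Hence $\log(m/\pi(A_f))\ge\frac12\log h$, and the lemma now yields $\pi(A_f)\lesssim(t/\log h)^{d/2}$. Sum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Apply Theorem \ref{thm:tail} at time $2^j$ with the number $h(2^{j-1})$. The probabilities are summable. By Borel--Cantelli and monotonicity of $p_{2t}(\rho,\rho)$, almost surely $\liminf t^{d/2}h(t)p_{2t}(\rho,\rho)\ge2^{-d/2}$. Since $h\to\infty$, the gauge $\max\{3,\epsilon h\}$ satisfies the same hypothesis for every $\epsilon>0$. This gives \eqref{eq:good}.
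\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:moments}]
Put $m=ht^{D/2}$ and $q=D(1-1/\alpha)\ge2$. Define $A$ as above, and apply Theorem \ref{thm:cover} with $\pi$ and $m/4$. We have $|A_f|\lesssim t^{q/2}\cE_q(f)$ by Lemma \ref{lem:escape}, or trivially if $f$ is the indicator of a vertex. Also $\sum\omega^D\le\sum\omega^d\lesssim m^{-1}\sum\deg^\alpha$. By \eqref{eq:energy} and H\"older's inequality,
\[
|A|\lesssim t^{q/2}\Big(\sum_v\deg(v)^\alpha\Big)^{1/\alpha}\Big(\sum_v\omega(v)^D\Big)^{1-1/\alpha}\lesssim h^{-(1-1/\alpha)}\sum_v\deg(v)^\alpha.
\]
The bound on the spectral dimension follows from Borel--Cantelli at dyadic times, with $h=t^\epsilon$.
\end{proof}

\subsection{Planar graphs}

For $d=2$, Theorem \ref{thm:tail} allows $n/(h\log h)$ bad vertices at each dyadic time. In a planar graph, about $\log h$ consecutive dyadic times must share this allowance. Roughly, walks from vertices that are bad at different times avoid each other, and planarity prevents many such families from spreading over the same mass. This is reminiscent of the absence of triple points for harmonic measure \cite{Tsi97}.

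\begin{proposition}\label{prop:window}
Let $G$ be a connected planar graph with $n$ vertices and degrees at most $\Delta$. Let $T$ be a power of two, let $3\le h\le T$, and put $\gamma=1/100$. Let $\cT$ be the set of powers of two in $[h^{-\gamma}T,T]$, and
\[
A=\{x:\kappa_t(x)\le1/(ht)\text{ for some }t\in\cT\}.
\]
Then $\pi(A)\lesssim n/(h\log h)$.
\end{proposition}

\begin{proof}
Put $L=\log h$ and $a=\pi(A)$. We may assume that $h$ is large and $a\ge n/(hL)$. Then $|\cT|\le L$, and $n\gtrsim h^{1-\gamma}T$ by \eqref{eq:cs}. Below, $o(\cdot)$ refers to $h\to\infty$, uniformly in $G$ and $T$. Partition $A$ into sets $A_t$, $t\in\cT$, with $\kappa_t\le1/(ht)$ on $A_t$.

For $U\subseteq V$ and $m\ge\Delta$, Theorem \ref{thm:cover} with $\nu=\pi|_U$ gives a family with $\sum_f\cE(f)\lesssim\pi(U)/m$. From $\1_U\le f\1_U+1-f$ and \eqref{eq:cs} we get, for $B\subseteq A_t$ and $r\ge t$,
\begin{equation}\label{eq:target}
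\langle\1_B,P^r\1_U\rangle\le\pi(B)\sqrt{m/(ht)}+\sum_f\langle\1_{B_f},f-P^rf\rangle .
\end{equation}
Take $U=A$ and $m=h^{1/2}T$, and apply Cauchy--Schwarz and Lemma \ref{lem:type}. This gives
\begin{equation}\label{eq:leave}
\langle\1_{A_t},P^r\1_A\rangle\lesssim ah^{-1/4}\big(h^{\gamma/2}+\sqrt{r/T}\big)\lesssim ah^{-1/5}(1+r/T)\qquad(r\ge t).
\end{equation}

\head{Sorting by escape time}
Let $i_*=\lceil\log_2L\rceil$. Put $x\in A_t$ in the class $B_{t,i}$ if $i$ is the largest integer in $[0,i_*]$ such that $P^{2s}\1_A(x)\le h^{-1/10}$ for $s=2^{-i}t$. By \eqref{eq:leave} with $r=2t$ and Markov's inequality, the vertices in no class have total measure $o(a)$. Discard them. Discard also the classes of measure less than $a/L^3$, which again costs $o(a)$.

We claim that for $B=B_{t,i}$ and every $U\subseteq V$,
\begin{equation}\label{eq:relative}
\langle\1_B,P^T\1_U\rangle\ge\tfrac12\pi(B)\implies\pi(B)\lesssim2^{-i}\,\frac{\pi(U)}{hL}.
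\end{equation}
Indeed, \eqref{eq:target} with $m=ht/16$ gives $\pi(B)/4\le\sum_f\langle\1_{B_f},f-P^Tf\rangle$. Let $s=2^{-i}t$, and let $\Pi$ be the spectral projection of $P$ onto the eigenvalues $\lambda$ with $\lambda^{2s}\ge h^{-1/20}$. Then
\[
\sum_f\|\Pi\1_{B_f}\|_2^2\le h^{1/20}\langle\1_B,P^{2s}\1_A\rangle\le h^{-1/20}\pi(B),
\]
and $\|f-P^Tf\|_2^2\lesssim T\cE(f)$. Since $s\ge L$, the other eigenvalues satisfy $1-\lambda\gtrsim L/s$, so $\|(I-\Pi)(f-P^Tf)\|_2^2\lesssim(s/L)\cE(f)$. Applying Cauchy--Schwarz to the two parts,
\[
\pi(B)\lesssim\big(h^{-1/20}T+s/L\big)\frac{\pi(U)}{ht}.
\]
As $h^{-1/20}T\le s/L$, this proves \eqref{eq:relative}.

Taking $U=V$ shows that the classes with $i=i_*$ have total measure $O(n/(hL))$. Now fix $i<i_*$ and a residue of $\log_2t$ modulo $i+1$. Write $B_t$ for the remaining classes $B_{t,i}$ with this residue. We will find sets $U_t$ such that
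\begin{equation}\label{eq:goal}
\langle\1_{B_t},P^T\1_{U_t}\rangle\ge\tfrac12\pi(B_t),\qquad\sum_t\pi(U_t)\lesssim n.
\end{equation}
By \eqref{eq:relative} and $\sum_i(i+1)2^{-i}<\infty$, this will finish the proof.

If $t'<t$ index two of these classes, then $s=2^{-i}t\ge t'$. By maximality of $i$, we have $\1_{B_t}\le h^{1/10}P^s\1_A$. So \eqref{eq:leave} and symmetry give
\begin{equation}\label{eq:apart}
\langle\1_{B_{t'}},P^r\1_{B_t}\rangle\lesssim ah^{-1/10}(1+r/T)\qquad(t\ne t',\ r\ge0).
\end{equation}

\head{Disjoint hubs}
Let $\beta=1-1/(10T)$ and $k=\lceil h^{2\gamma-1}n/T\rceil\le2h^{2\gamma-1}n/T$. Independently for each $t$, draw $k$ independent samples from $\pi(\cdot\mid B_t)$, and let $\xi_t$ be their empirical distribution. Define
\[
u_t(y)=\sum_{r\ge0}\beta^r\,\frac{\xi_tP^r(y)}{\deg y},\qquad v_t=\sum_{t'\ne t}u_{t'},\qquad\theta=h^{-1/20}\,\frac Ta.
\]
Since $a\ge n/(hL)$, we have $\theta kL=o(1)$.

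By \eqref{eq:apart}, $\E\int v_t\,d\xi_t\lesssim h^{-1/10}L^7T/a$. Since $\kappa_T\le1/(ht)$ on $B_t$, the difference $\xi_tP^T-\pi(\cdot\mid B_t)P^T$ has expected squared $\|\cdot\|_*$ norm at most $1/(kht)$. Its expected total variation is thus at most $(\pi(V)/(kht))^{1/2}\lesssim h^{-\gamma/2}$. By Markov's inequality and a union bound, we can fix the samples so that, for all $t$,
\begin{equation}\label{eq:sample}
\int v_t\,d\xi_t=o(\theta),\qquad\|\xi_tP^T-\pi(\cdot\mid B_t)P^T\|_{\rm TV}=o(1).
\end{equation}

The sets $\Omega_t=\{u_t-v_t>\theta\}$ are pairwise disjoint. Call their connected components {\em hubs}. Off $\supp\xi_t$, the function $w=u_t-v_t$ satisfies $w\le\beta Pw$, so it has no positive local maximum there. Hence every hub contains a sample point, and there are at most $kL$ hubs.

\head{The use of planarity}
Apply Theorem \ref{thm:cover} with $\nu=\pi$ and $m=n/(kL)\ge\Delta$, so that $\sum_f\cE(f)\lesssim kL$. A {\em piece} is a connected component of $\supp f\setminus\bigcup_t\Omega_t$, for some $f$. Let $U_t$ be the union of $\Omega_t$ and all pieces adjacent to it.

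Fix one of the $O(1)$ subfamilies with disjoint supports. The bipartite adjacency graph between its pieces and the hubs is a minor of $G$, hence planar. Let $e(Y)$ be the number of hubs adjacent to a piece $Y$. Euler's formula, applied to the hubs and the pieces with $e(Y)\ge3$, gives $\sum_Y(e(Y)-2)_+\le2kL$. Therefore
\[
\sum_Ye(Y)\pi(Y)\le2\pi(V)+2kLm\lesssim n.
\]
This proves the second part of \eqref{eq:goal}.

\head{Where the walk ends}
Start a walk from $\xi_t$, and kill it with probability $1-\beta$ at each step. Along it, $v_t$ is a nonnegative supermartingale, so by \eqref{eq:sample} it stays at most $\theta$ with probability $1-o(1)$. On this event the walk avoids all $\Omega_{t'}$ with $t'\ne t$, and it stays in $\Omega_t$ before the first time $\sigma$ at which $u_t\le2\theta$. We have $\sigma\ge1$, because $u_t\ge1/(k\Delta)>2\theta$ on $\supp\xi_t$.

Write the law of $X_\sigma$, restricted to survival until $\sigma$, as $\sum_f\zeta_f$ with $f=1$ on $\supp\zeta_f$. Let $w_f(y)\deg y$ be the expected number of visits to $y$ made by the killed walk from $\zeta_f$ before it leaves $\supp f$. Then $w_f\le u_t$, and $(I-\beta P)w_f=\zeta_f/\pi$ on $\supp f$. Pairing this equation with $w_f$ and with $f$ gives
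\[
\beta\cE(w_f)\le2\theta\zeta_f(V),\qquad\zeta_f(V)\le(1-\beta)\langle1,w_f\rangle+\beta\sqrt{\cE(f)\cE(w_f)}.
\]
The term $(1-\beta)\langle1,w_f\rangle$ is the mass killed before leaving $\supp f$. So the total mass that leaves its support is at most
\[
\sum_f\sqrt{2\theta\zeta_f(V)\cE(f)}\lesssim\sqrt{\theta kL}=o(1).
\]

The walk survives to time $T$ with probability at least $9/10$. Suppose that it does, and that neither exceptional event occurs. If $X_T\notin\Omega_t$, then the walk up to time $T$, after its last visit to $\Omega_t$, lies in one piece adjacent to $\Omega_t$. Thus $\xi_tP^T(U_t)\ge9/10-o(1)$, and \eqref{eq:sample} gives the first part of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:planar}]
Replacing $h(t)$ by $\min\{h(t),t\}$ for $t\ge3$ keeps $I_2(h)$ finite. Let $T_1$ be a large power of two. Put $h_i=h(T_i)$, and let $T_{i+1}$ be the largest power of two not exceeding $h_i^\gamma T_i$. By Proposition \ref{prop:window}, the probability that $p_{2t}(\rho,\rho)\le1/(h_it)$ for some dyadic $t\in[T_i,T_{i+1}]$ is $O(1/(h_i\log h_i))$.

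The terms with $h_i\ge2h_{i-1}$ have a finite sum. Each other term is at most a constant times the part of $I_2(h)$ over $[T_{i-1},T_i]$. We conclude as in Theorem \ref{thm:main}(a).
\end{proof}

\section{Examples}

In this section, implied constants depend only on $d$ or $\alpha$. Stopping times may use independent randomness. Heights in a tree are measured from the leaves.

\subsection{Stopping rules and heavy tails}

We bound return probabilities from above by stopping the walk at a well-spread position.

\begin{lemma}\label{lem:stop}
For any stopping time $\sigma$ of the walk started at $x$,
\[
\kappa_t(x)^{1/2}\le4\|\law(X_\sigma)\|_*+\Pr[\sigma>t].
\]
\end{lemma}

\begin{proof}
The left side is the supremum of $P^tg(x)$ over $g\ge0$ with $\|g\|_2=1$. Any such $g$ is at most $1$. With $g^*=\sup_{s\ge0}P^sg$, the strong Markov property gives $P^tg(x)\le\E[g^*(X_\sigma)]+\Pr[\sigma>t]$. Starr's maximal inequality for reversible chains \cite{Sta66} states that $\|\sup_sP^{2s}g\|_2\le2\|g\|_2$. Hence $\|g^*\|_2\le4$.
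\end{proof}

To {\em relax for $s$ steps} means to run the walk for $s$ or $s+1$ steps, with equal probability.

\begin{lemma}\label{lem:relax}
Suppose that $\sum_{z\in Z}F(z)^2\le a\|F\|_2^2+a'\cE(F)$ for all $F$. Relaxing a measure $\xi$ on $Z$ for $s$ steps gives a measure $\xi'$ with $\|\xi'\|_*^2\le(a+a'/s)\sum_z\xi(z)^2$.
\end{lemma}

\begin{proof}
If $\|g\|_2=1$ and $F=\frac12P^s(I+P)g$, the spectral theorem gives $\|F\|_2\le1$ and $\cE(F)\le1/s$. Apply Cauchy--Schwarz to $\int g\,d\xi'=\int F\,d\xi$.
\end{proof}

If there is a unit flow of energy $R$ from $y$ to the uniform measure on $2^k$ vertices, then by Cauchy--Schwarz the hypothesis holds for $Z=\{y\}$ with
\begin{equation}\label{eq:flow}
a=2^{1-k},\qquad a'=2R.
\end{equation}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:moments}]
If $D=d$, take $\Z^d$. Otherwise we use trees of the kind considered in \cite{GN13}. In a complete binary tree, replace each edge between heights $j-1$ and $j$ by $w_j=\lceil2^{j/\alpha}/j^2\rceil$ parallel paths of length two. These graphs are planar, hence sphere-packed in every $\R^d$. Their limit has $\E[(\deg\rho)^\alpha]\lesssim\sum_j2^{-j}w_j^\alpha<\infty$.

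Let $y$ be the ancestor at height $k$ of a leaf $x$. By the commute time identity, passing from height $j-1$ to height $j$ takes mean time $O(2^j/w_j)$. So from anywhere below $y$, the mean hitting time of $y$ is at most $s:=\lceil Ck^22^{k(1-1/\alpha)}\rceil$. It exceeds $2ks$ with probability at most $2^{-k}$.

The uniform flow from $y$ to its leaves has energy $O(k^22^{-k/\alpha})$. Run to $y$, and then relax for $s$ steps. The two lemmas and \eqref{eq:flow} give $\kappa_{4ks}(x)\lesssim2^{-k}$. Thus the spectral dimension of the limit, which does not depend on the base point, is at least $2\alpha/(\alpha-1)$.
\end{proof}

\subsection{Combs and their packings}

Fix an integer $d\ge2$ and put $b=2^{d-1}$. Given positive integers $\ell_1,\dots,\ell_J$ and $N\ge J$, let $L_j=\ell_1+\dots+\ell_j$ and $\delta_j=\ell_jb^{-j}$. The associated {\em comb} has three parts.
\begin{itemize}
\item The {\em tree} is the $b$-ary tree of dyadic subcubes of $\{0,\dots,2^N-1\}^{d-1}$. Its leaves are the points, and its root is called the {\em apex}.
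\item Let $Z_j$ be the set of leaves all of whose coordinates are $2^{j-1}$ modulo $2^j$. These {\em feet of level $j$} form disjoint sets, and each subtree of height $j$ contains exactly one point of $Z_j$. To each $z\in Z_j$, attach a path $z,(z,1),\dots,(z,L_j)$, called a {\em wire}.
\item Join $(z,k)$ to $(z',k)$ when $z,z'\in Z_j$, $|z-z'|=2^j$ and $L_{j-1}<k\le L_j$. The last $\ell_j$ rows of the level-$j$ wires then form a $d$-dimensional {\em grid}.
\end{itemize}
The tree has at most $2b^N$ vertices, and the number of wire vertices is
\begin{equation}\label{eq:size}
b^N\sum_jL_jb^{-j}\le2b^N\sum_j\delta_j.
\end{equation}

A straight-line drawing in $\R^d$ is {\em $K$-uniform} if two conditions hold. Edges with a common endpoint have length ratio at most $K$ and make an angle at least $1/K$. Any other two edges $e,e'$ are at distance at least $|e|/K$. When $d=2$, we measure this distance between endpoints only, so edges may cross.

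Such drawings give packings; chains of spheres are used similarly in \cite{EL21}. Around each vertex, place a ball whose radius is a small multiple, depending on $K$, of the shortest incident edge. For $d=2$ these disjoint discs form a quasi-packing, with parameters depending only on $K$. For $d\ge3$, fill the rest of each edge with a chain of $N_0$ equal balls centered on it. If $N_0=N_0(K)$ is large, only consecutive balls touch. So the graph obtained by placing $N_0$ new vertices on every edge is sphere-packed. We write $\widetilde H$ for this subdivision of $H$, and put $\widetilde H=H$ when $d=2$.

\begin{lemma}\label{lem:draw}
Every comb has a $K$-uniform drawing in $\R^d$, with $K=K(d)$.
\end{lemma}

\begin{proof}
Place a tree vertex of height $i$ at $(c,1-2^i)$, where $c$ is the barycenter of its leaves. Place $(z,k)$ at $(z,y_k)$, where $y_0=0$ and $y_k-y_{k-1}=2^i$ for $L_{i-1}<k\le L_i$.

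In the slab between altitudes $y_{L_{i-1}}$ and $y_{L_i}$, edges have length $\asymp2^i$, and the thickness is $\gtrsim2^i$. The same holds between $1-2^i$ and $1-2^{i-1}$. So an edge within distance $c2^i$ of such a slab lies in it or in a neighboring one. The vertices in three consecutive slabs lie in a translate of $2^{i-3}\Z^d$. Up to similarity, nearby pairs of edges thus take finitely many forms, and it remains to exclude crossings when $d\ge3$.

The tree, the wires, and each single grid have none. Along a horizontal edge of level $j$, some horizontal coordinate is constant and equal to $2^{j-1}$ modulo $2^j$. The only other wires at its altitude have higher level, so their horizontal coordinates are divisible by $2^j$.
\end{proof}

\subsection{Fast volume growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}(b)]
Put $h_j=h(b^j)$ and $S_j=\sum_{i\le j}1/h_i$, so that $S_j\to\infty$. Let $\ell_j=1+\lceil b^j/(h_jS_j^{d/(d-1)})\rceil$. By the Abel--Dini theorem,
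\begin{equation}\label{eq:dini}
\sum_j\delta_j<\infty,\qquad\sum_j\delta_j^{1-1/d}h_j^{-1/d}\ge\sum_j\frac1{h_jS_j}=\infty .
\end{equation}
Take the subdivided combs with $J=N\to\infty$. By \eqref{eq:size}, the height or level of the root is tight. The limit is therefore an infinite subdivided comb over $\Z^{d-1}$, with randomly shifted dyadic cubes. Before subdivision, the grid vertices are exactly those on $4$-cycles. Hence the tree, the wires and their levels are determined by the graph, and we may use them in mass transports.

For each leaf $x$ and each $j$, define a random path. Go to the ancestor of $x$ at height $j$, then to the foot $z\in Z_j$ below it, then along the wire to a uniform row of the grid. Choose $y$ uniformly in $\{y\in\Z^{d-1}:\|y\|_1\le\ell_j\}$, and follow a uniform lattice geodesic in that row to the wire of $z'=z+2^jy$. Go to $z'$, then to its ancestor at height $j$, and finally to a uniform leaf below that ancestor. The endpoint is uniform on a set of $\gtrsim\ell_j^{d-1}b^j=\delta_j^{d-1}b^{jd}$ leaves.

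Let every leaf send mass $b^{-j}$ along its $j$th path, for all $j$. Each wire then emits and receives one unit, and by translation invariance its vertices carry load $O(1)$. A tree vertex of height $i$ carries $2b^{i-j}$ from level $j\ge i$, plus $2$ if a foot of level $j$ lies below it. The latter happens for $j=i$ and for at most one $j>i$. So all loads are $O(1)$, also after subdivision.

Let $\Lambda_j(x)$ be the mean $\omega$-length of the $j$th path from $x$, given $\omega$. The Mass-Transport Principle gives
\[
\E\Big[\1_{\{\rho\text{ is a leaf}\}}\sum_jb^{-j}\Lambda_j(\rho)\Big]\lesssim\E[\omega(\rho)]<\infty .
\]
Hence almost surely $\sum_jb^{-j}\Lambda_j(x)<\infty$ for every leaf $x$. Fix one, and let $R_j=1+\dist_\omega(\rho,x)+2\Lambda_j(x)$. Then $\sum_jb^{-j}R_j<\infty$, so $R_j\le b^j$ eventually. By Markov's inequality, $|B_\omega(\rho,R_j)|\gtrsim\delta_j^{d-1}b^{jd}$. If the limit superior in the theorem were finite, we would get $b^{-j}R_j\ge c\,\delta_j^{1-1/d}h_j^{-1/d}$ for some $c>0$ and all large $j$. This contradicts \eqref{eq:dini}.
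\end{proof}

\subsection{Graphs on which the walk spreads quickly}

\begin{proposition}\label{prop:gadget}
Suppose $I_{d/2}(h)=\infty$. For all $Q\ge1$ and $\epsilon>0$, there is a comb $H$ with a set of at least $c(d)|V(H)|$ {\em good} vertices with the following property. For each good $v$ there are an integer $n\ge1$, smaller than the distance from $v$ to the apex, and a stopping time $\sigma\le n$ for the walk from $v$, such that
\begin{equation}\label{eq:gadget}
(Qn)^{d/2}\,h(Qn)\,\big(\|\law(X_\sigma)\|_*^2+e^{-2n}\big)\le\epsilon .
\end{equation}
Good vertices lie in the middle third of the rows of a grid, and $N$ may be any sufficiently large integer. If $d=2$ and $I_2(h)=\infty$, one may instead take for $H$ a rooted tree of maximum degree four.
\end{proposition}

\begin{proof}[Proof for combs]
Consider first a level $j$ such that $\ell=\ell_j$ and $\delta=\delta_j$ satisfy
\begin{equation}\label{eq:level}
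\ell\ge100,\qquad L_j\le4\ell,\qquad\delta\le\tfrac12,\qquad\ell^2\ge jb^j.
\end{equation}
Let $n=\lceil C\ell^2\log(1/\delta)\rceil$ with $C$ large. Let $v$ lie in the middle third of the rows of the grid, more than $n$ steps from its sides. In three stages we construct $\sigma\le n$ with
\begin{equation}\label{eq:spread}
\|\law(X_\sigma)\|_*^2\lesssim\delta\ell^{-d}.
\end{equation}

First choose a uniform integer $r\in[\ell/8,\ell/4]$. Run until the walk leaves the Euclidean ball of radius $r$ about $v$, in grid coordinates, or until time $\ell^2$. So far this is a walk on $\Z^d$. Its law at time $\ell^2$ has atoms $O(\ell^{-d})$, and its exit law has atoms $O(r^{1-d})$ \cite[Lem.~1.7.4]{Law91}. Each site is an exit point for $O(1)$ radii. The stopped law thus has atoms $O(\ell^{-d})$.

Next run until the walk hits $Z_j$, for at most $\lfloor n/2\rfloor$ steps. The sides are out of reach, so we may regard level $j$ as horizontally infinite. Cauchy--Schwarz along the wires gives $\|F\|_2^2\lesssim\ell^2\cE(F)$ for functions on this level that vanish on $Z_j$. The walk killed on $Z_j$ therefore has norm at most $1-c/\ell^2$, and the surviving mass satisfies \eqref{eq:spread} if $C$ is large. By translation invariance, the probabilities of absorption at a given foot, summed over the starting points in one row, total at most one. So the absorbed mass $\xi$ has atoms $O(L_j\ell^{-d})$, and $\sum_z\xi(z)^2\lesssim\ell^{1-d}$.

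Finally, relax for $\ell^2$ steps. Each $z\in Z_j$ is within distance $2j$ of the $b^j$ leaves in its subtree of height $j$, and these subtrees are disjoint. Hence
\[
\sum_{z\in Z_j}F(z)^2\le2b^{-j}\|F\|_2^2+4j\,\cE(F).
\]
By Lemma \ref{lem:relax} and \eqref{eq:level}, $\xi$ relaxes to a measure of squared norm $O(\ell^{1-d}b^{-j})=O(\delta\ell^{-d})$. This proves \eqref{eq:spread}. Note also that $e^{-2n}\lesssim\delta\ell^{-d}$.

It remains to choose the parameters. Put $h_j=h(b^{3j})$ and $\psi_j=h_j^{-1}(\log h_j)^{-d/2}$, so that $\sum_j\psi_j=\infty$. For a small $\eta>0$, let $\ell_j=\lceil\eta\psi_jb^j\rceil$. Call $j$ {\em admissible} if $j\ge j_0$, $\delta_j\ge j^{-2}$ and $L_j\le4\ell_j$. If $j_0$ is large, admissible levels satisfy \eqref{eq:level}, $\delta_j\asymp\eta\psi_j$ and $Qn\le b^{3j}$. The left side of \eqref{eq:gadget} is then at most a constant times
\[
Q^{d/2}h_j\,\delta_j(\log(1/\delta_j))^{d/2}\lesssim Q^{d/2}\eta(\log(1/\eta))^{d/2},
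\]
so \eqref{eq:gadget} holds for small $\eta$.

Choose $J$ with $S:=\sum_{j\le J}\delta_j\ge4(j_0+2)$. By \eqref{eq:size}, the levels with $L_j>4\ell_j$ contribute at most $S/2$ to $S$. The other inadmissible levels contribute at most $j_0+2$, so the admissible ones contribute at least $S/4$. For large $N$ the apex is out of reach, and the vertices $v$ considered above, in admissible levels, number at least $b^NS/16$. The comb has at most $2b^N(1+S)$ vertices.
\end{proof}

\begin{proof}[Proof for trees]
Put $h_j=h(4^j)$ and $g(j)=\lceil\log_2(\eta^{-1}h_j\log h_j)\rceil$. Starting from a large $j_1$, let $j_{i+1}=j_i+g(j_i)$. Since $g$ is nondecreasing and $I_2(h)=\infty$,
\[
\sum_i2^{-g(j_i)}\ge\sum_{j\ge j_1}\frac{2^{-g(j)}}{g(j)}=\infty .
\]
The terms with $g(j_i)>g(j_{i-1})$ have a finite sum. So we can select finitely many {\em levels} $j=j_i$ with $g(j_i)=g(j_{i-1})$ and $\sum2^{-g(j)}\ge1$.

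Take a complete binary {\em main tree} of large height $N$. To every vertex whose height $j=j_i$ is a level, attach by an edge a complete binary {\em side tree} of height $j-g(j)=j_{i-1}$. The leaves of the side trees are the good vertices. They form a constant proportion of $H$.

Let $v$ be such a leaf at level $j$, and put $g=g(j)$ and $k=j-g$. Let $y$ be its ancestor at height $j+g$ in the main tree. Delete $y$ and the leaves of the main tree, and let $W$ be the component of $v$. Side trees in $W$ have height at most $k$, and different levels have different heights. For $0\le r\le k$, the number of their vertices of height at least $r$ is therefore at most $(k-r+1)2^{j+g-r}\le4^{g+k-r}$. Also $|W|\lesssim4^{g+k}$.

Let $0\le r\le k+1$, and let $F$ be supported in $W$ and vanish on the side vertices of height at least $r$. We claim that $\|F\|_2^2\lesssim2^r\cE(F)$. Comparing each main vertex with its two children shows that the sum of $F^2$ over the main tree is $O(\cE(F))$. On a binary tree of height at most $r$ with root $z$, Cauchy--Schwarz with weight $2^i$ on edges of depth $i$ bounds $\sum_x(F(x)-F(z))^2$ by $O(2^r)$ times the energy in that tree. The claim follows.

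Let $P_W$ be the walk killed outside $W$. By the min-max principle, $I-P_W$ has at most $4^{g+k-r}$ eigenvalues below $c2^{-r}$, and none below $c2^{-k-1}$. The spectrum of $P_W$ is symmetric, since $W$ is bipartite. So for $s=Cg2^k$, with $C$ a large integer,
\[
\operatorname{tr}P_W^{2s}\lesssim\sum_{r=0}^k4^{g+k-r}e^{-cs2^{-r}}\lesssim1.
\]
There are $2^{j-1}$ vertices of $W$ symmetric to $v$, whence $P_W^{2s}(v,v)\lesssim2^{-j}$.

Run the walk from $v$ until it leaves $W$, for at most $s$ steps, and then relax for $2^k$ steps. The law splits into three parts, each of squared norm $O(2^{-j})$.
\begin{itemize}
\item For the mass that stays in $W$, this was just shown.
\item The mass absorbed at main leaves has atoms at most $2^{-j}$, since the leaves of each main subtree of height $j$ are symmetric.
\item The height in the main tree decreases with probability $2/3$ at each move, so the mass absorbed at $y$ is at most $2^{-g}$. By Lemma \ref{lem:relax} and \eqref{eq:flow} with $R\le1$, it relaxes to squared norm $O(4^{-g}2^{-k})$.
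\end{itemize}
Take $n=3s$. For large $j_1$ we have $Qn\le4^j$ and $e^{-2n}\le2^{-j}$. The left side of \eqref{eq:gadget} is then $O(Qg2^{-g}h_j)=O(Q\eta\log(1/\eta))$, which is at most $\epsilon$ for small $\eta$.
\end{proof}

\subsection{Iterating the construction}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and of the second assertion of Theorem \ref{thm:planar}]
We define finite graphs $G_k$, each with a {\em tip} of degree one. Let $G_0$ be a single edge. Given $G_{k-1}$, take $H_k$ from Proposition \ref{prop:gadget}, with $\epsilon=1/k$ and an integer $Q\ge k$ that is chosen below and depends only on $k$ and $G_{k-1}$. Glue a copy of $G_{k-1}$ by its tip to every good vertex. Then attach a path of bounded length, the {\em stem}, to the apex. Its free end is the tip of $G_k$. All degrees are bounded in terms of $d$.

\head{Packing}
If the $H_k$ are trees, so are the $G_k$. For combs, we maintain a uniform drawing that lies in a cone of half-angle $1/(2\sqrt d)$, whose vertex is the tip and whose axis contains the edge $e$ at the tip. We also require everything except $e$ to be at distance between $|e|$ and $3|e|$ from the tip.

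Draw $H_k$ as in Lemma \ref{lem:draw}, with $N$ so large that its diameter is $O(2^N)$. For a good vertex $v$ of level $j$, the comb misses the interior of the cube $v+[0,2^{j-1}]^d$. Place the copy of $G_{k-1}$ there, with its axis along the diagonal and $|e|=2^j/100$. Apart from $e$, the copy is at distance $\gtrsim2^j$ from the boundary of the cube. Draw the stem straight down from the apex, with edge lengths $2^N,2^{N+1},\dots$. A bounded number of edges restores the two requirements.

Pairs of edges within one copy keep their uniformity constant, and for all other pairs the constant depends only on $d$. Thus all $G_k$ are $K$-uniform for a single $K$. The graphs $\widetilde G_k$ are therefore uniformly quasi-packed in $\R^d$, and sphere-packed if $d\ge3$.

\head{Return probabilities}
Let $i\ge k$. Let $x\in\widetilde G_i$ lie in a copy of $\widetilde G_{k-1}$, glued at a good vertex $v$ of a copy of $H_k$. Start the walk at $x$ and record its visits to the vertices of this $H_k$, ignoring consecutive repeats. Until it reaches the apex, the record is a simple random walk on $H_k$ started at $v$.

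Each waiting time is an exit time from a connected set whose size is bounded in terms of $G_{k-1}$. Given the past, it has a uniformly exponential tail. So we can choose $Q$, before choosing $H_k$, such that for every $n\ge1$ the record makes $n$ steps or reaches the apex by time $Qn$, except with probability $e^{-n}$. Lemma \ref{lem:stop} and \eqref{eq:gadget} now give
\begin{equation}\label{eq:event}
t^{d/2}h(t)\,p_{2t}(x,x)\le C/k\quad\text{for some }t\in[k,t_k],
\end{equation}
where $C=C(d)$, and $t_k$ is the largest value of $Qn$ over the good vertices of $H_k$.

Good vertices form a constant proportion of $H_r$. Hence the proportion of edges of $G_r$ outside the copies of $G_{r-1}$ is $O(1/|E(G_{r-1})|)=O(2^{-r})$. Summing over $r\ge k$, we see that \eqref{eq:event} holds for all but a proportion $O(2^{-k})$ of the vertices of $\widetilde G_i$, uniformly in $i\ge k$.

As the degrees are bounded, the graphs $\widetilde G_i$ have a subsequential limit $(G,\rho)$. The event \eqref{eq:event} is determined by a finite ball, so it holds at $\rho$ with probability $1-O(2^{-k})$. Almost surely it holds for all large $k$, which proves \eqref{eq:bad}.
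\end{proof}

\end{document}
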